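\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\B}{{\bf B}}
\newcommand{\K}{{\rm K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\tr}{\mf{tr}}
\newcommand{\ch}{{\rm ch}\,}

\begin{document}
\title{Cluster algebras and quantum affine superalgebras of type $A$}
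\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the monoidal categorification of cluster algebras of Hernandez and Leclerc to the quantum affine superalgebra of $\mf{gl}_{M|N}$. Using the truncation functor of affine super duality, we identify the Grothendieck ring of polynomial modules with spectral parameters in a finite interval with the coordinate ring of an open piece of a Schubert variety. After inverting frozen variables this ring is a cluster algebra, and its cluster monomials are classes of real simple modules. We also obtain defining relations for the Grothendieck ring, a hook condition on multisegments which classifies the simple modules, and the list of all $(M,N)$ for which every simple polynomial module is real.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Monoidal categorification}
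Hernandez and Leclerc \cite{HL10,HL16} found that the Grothendieck rings of certain categories of finite-dimensional modules over a quantum affine algebra are cluster algebras. They conjectured that cluster monomials are classes of simple modules. This is now known in great generality \cite{Q,KKKO,KKOP}, and the theory has been extended to shifted quantum affine algebras (see \cite{GHL} and references therein).

Recall that a simple module is {\em real} if its tensor square is simple. We call an abelian monoidal category a {\em monoidal categorification} of a cluster algebra if its Grothendieck ring is isomorphic to the cluster algebra in such a way that every cluster monomial is the class of a real simple object.

\subsection{Quantum affine superalgebra}
Let $\mc{U}(M|N)$ be the quantum affine superalgebra of $\mf{gl}_{M|N}$. In this paper we answer the question whether its modules categorify a cluster algebra.

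Several ingredients of such a theory are available. The $T$-system and its extensions hold in the super case \cite{Z18,LuM,KL}. There is also recent progress on characters \cite{CW,LuP} and on tensor products of evaluation modules \cite{FLZ} in the rational setting. However, as far as we know, no cluster structure has been found for $M,N\ge 1$. The usual construction starts from Kirillov-Reshetikhin modules and a Grothendieck ring which is a polynomial ring. In the super case, one term of the $T$-system vanishes along the boundary of the $(M|N)$-hook, and unique factorization fails (Example \ref{ex:11}).

We work with the category $\mc{C}(M|N)$ of polynomial modules generated by the natural representations with spectral parameters $q^{2j}$ $(j\in\Z)$. As in \cite{HL10}, we study it through the subcategories $\mc{C}_L(M|N)$ where $1\le j<L$. Every module belongs to one of them after a shift of the spectral parameter.

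\subsection{Truncation functor}
Our main tool is the affine super duality of Kwon and Lee \cite{KL}, which is modelled on that of Cheng and Lam \cite{CL}. It compares the super and non-super categories through exact monoidal functors called truncations \cite{KY}:
\begin{equation}\label{eq:triangle}
\xymatrixcolsep{3pc}\xymatrixrowsep{1pc}\xymatrix{
& \mc{C}(m|N) \ar[dl]\ar[dr] & \\
\mc{C}(M|N) & & \mc{C}(m|0)}\qquad (m\gg 0).
\end{equation}
It follows that the Grothendieck ring of $\mc{C}(M|N)$ is a quotient of a polynomial ring $R$. Here $R$ is the coordinate ring of the infinite unitriangular group, with its dual canonical basis $\{G(\bfm)\}$ indexed by multisegments. Each $G(\bfm)$ maps either to zero or to the class of a simple module $S(\bfm)$.

The kernel of this map is not determined in \cite{KL}. We find it from the following observation: $\dim S(\bfm)$ is the value of $G(\bfm)$ at the Toeplitz matrix with symbol $(1+z)^N/(1-z)^M$. This matrix is totally non-negative, so $S(\bfm)$ vanishes exactly when $G(\bfm)$ vanishes on the Bruhat cell containing it.

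\subsection{Grothendieck ring}
For $L>M+N$, consider the permutation
\begin{equation}\label{eq:w}
w_{M|N}=(L,\dots,L-M+1,\ \ N+1,\dots,L-M,\ \ N,\dots,1)
\end{equation}
in one-line notation, where the middle block is increasing. We prove that the Grothendieck ring of $\mc{C}_L(M|N)$ is an integral form of the coordinate ring of the Schubert variety of $w_{M|N}$ intersected with the opposite big cell. Its defining relations are minors of size $M+1$. Moreover, $S(\bfm)$ is non-zero if and only if $\bfm$ does not contain segments $[a_1,b_1],\dots,[a_{M+1},b_{M+1}]$ with
\begin{equation}\label{eq:ladder}
a_1<\dots<a_{M+1},\qquad b_1<\dots<b_{M+1},\qquad b_1-a_{M+1}\ge N-M
\end{equation}
(Theorem \ref{thm:K}). This is an affine form of the hook condition $\la_{M+1}\le N$ of Berele and Regev \cite{BR}.

\subsection{Cluster structure}
Let $\e$ be a sequence of $M$ zeros and $N$ ones, that is, a choice of a Dynkin diagram of $\mf{gl}_{M|N}$. We attach to $\e$ an explicit seed, whose variables are modules that remain simple over $U_q(\mf{gl}_{M|N})$. The mutable part of its quiver has one row for each simple root, and horizontal arrows occur only in the rows of even roots. The seeds for different $\e$ are mutation equivalent.

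Our main result (Theorem \ref{thm:main}) says that an explicit subcategory $\mc{D}_L(M|N)$ of $\mc{C}_L(M|N)$ is a monoidal categorification of this cluster algebra. It also says that every simple module in $\mc{C}_L(M|N)$ becomes a simple module in $\mc{D}_L(M|N)$ after tensoring with frozen modules. Hence the Grothendieck ring of $\mc{C}_L(M|N)$ is the cluster algebra once the frozen variables are inverted.

We should say what is taken from elsewhere. Sections \ref{sec:trunc} and \ref{sec:SD} adapt \cite{KL} to the $RTT$ presentation; see \cite{LuM} for the parallel theory for Yangians. The relation between the non-super Grothendieck ring and the unitriangular group goes back to \cite{Ar,FM,LNT}. The two kinds of factors of our Toeplitz matrix are the whirls and curls of Lam and Pylyavskyy \cite{LP}. Quotient categories attached to Schubert and Richardson varieties were studied abstractly in \cite{VY}. Once the variety is identified, we use the theorems of \cite{GLS,KKKO,KO} on unipotent cells.

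\subsection{Applications}
For $\mf{gl}_{2|1}$ and $\mf{gl}_{1|2}$ the cluster algebra has finite type $A_{2L-5}$ for every $L$. So, up to frozen factors, every simple module is a tensor product of modules attached to non-crossing diagonals of a polygon (Theorem \ref{thm:21}). This is a super analogue of the factorization theorem of Chari and Pressley for $\mf{sl}_2$ \cite{CP91}. We then show that all simple modules in $\mc{C}(M|N)$ are real if and only if $M+N\le 2$ or $\{M,N\}=\{1,2\}$ (Theorem \ref{thm:real}).

For general $M$ and $N$, we do not claim that every real simple module comes from a cluster monomial. Non-polynomial modules are not considered here.

\subsection{Organization}
Section \ref{sec:trunc} introduces the categories and the truncation functor. In Section \ref{sec:SD}, we relate the simple modules to the dual canonical basis. In Section \ref{sec:K}, we determine the Grothendieck ring. The monoidal categorification is constructed in Section \ref{sec:cluster}, and the applications to real modules are given in Section \ref{sec:real}.

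\section{Quantum affine superalgebras of type $A$}\label{sec:trunc}

\subsection{Polynomial modules}
We fix the following notations:
\begin{itemize}
\item[$\bullet$] $\Bbbk$ : the algebraic closure of $\C(q)$, where $q$ is an indeterminate,
\item[$\bullet$] $M\ge 1$, $N\ge 0$ : integers, and $n=M+N$,
\item[$\bullet$] $[a,b]=\{\,j\in\Z\,|\,a\le j\le b\,\}$,
\item[$\bullet$] $\Bbbk^{M|N}$ : the superspace with even basis vectors $v_1,\dots,v_M$ and odd basis vectors $v_{M+1},\dots,v_n$, and $E_{ij}$ its matrix units,
\item[$\bullet$] $q_i=q$ for $i\le M$, and $q_i=q^{-1}$ for $i>M$,
\item[$\bullet$] $\de_1,\dots,\de_n$ : the standard basis of $\Z^n$.
\end{itemize}
The Perk-Schultz $R$ matrix is
\begin{align*}
R(z,w)={}&\sum_i (zq_i-wq_i^{-1})E_{ii}\ot E_{ii}+(z-w)\sum_{i\ne j}E_{ii}\ot E_{jj}\\
&+z\sum_{i<j}(q_i-q_i^{-1})E_{ji}\ot E_{ij}+w\sum_{i<j}(q_j-q_j^{-1})E_{ij}\ot E_{ji}.
\end{align*}
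The quantum affine superalgebra $\mc{U}(M|N)$ is generated by the coefficients of two matrices of power series, in $z$ and in $z^{-1}$, subject to the $RTT$ relations and the usual conditions on the constant terms (see \cite{Z16}). On all modules in this paper, the two matrices act as the expansions at $0$ and $\infty$ of a single rational matrix $T(z)=\sum E_{ij}\ot T_{ij}(z)$ satisfying
\begin{equation}\label{eq:RTT}
R_{12}(z,w)T_1(z)T_2(w)=T_2(w)T_1(z)R_{12}(z,w).
\end{equation}
On a tensor product, $T_{ij}(z)$ acts as $\sum_l\pm T_{il}(z)\ot T_{lj}(z)$, with the signs given by the parities.

For $c\in\Bbbk^\times$, let $V(c)$ be the module $\Bbbk^{M|N}$ with $T(z)=R(z,c)/(z-c)$. A vector has weight $\mu\in\Z^n$ if $T_{ii}(\infty)$ acts on it as $q_i^{\mu_i}$ for all $i$. With this convention, $v_i$ has weight $\de_i$, and $V(c)$ is the natural representation.

\begin{df}{\rm
Let $\mc{C}(M|N)$ be the category of subquotients of finite direct sums of tensor products of $V(q^{2j})$ for $j\in\Z$. For $L\ge 2$, let $\mc{C}_L(M|N)$ be defined in the same way with $j\in[1,L-1]$. We denote their Grothendieck rings by $\K(M|N)$ and $\K_L(M|N)$.
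}\end{df}

Closing these categories under extensions would not change the Grothendieck rings. The rings are graded by the degree $\mu_1+\dots+\mu_n$ of weights. Let $\ch V=\sum_\mu (\dim V_\mu)y^\mu$ be the character of $V$. Define $h_l$ and the hook Schur polynomials $hs_\la$ by
\begin{equation*}
\sum_{l\in\Z}h_lz^l=\frac{\prod_{i>M}(1+y_iz)}{\prod_{i\le M}(1-y_iz)},\qquad hs_\la=\det(h_{\la_s-s+t})_{s,t}.
\end{equation*}
Then $hs_\la$ has non-negative coefficients, and it is non-zero if and only if $\la$ is an $(M|N)$-hook partition, that is, $\la_{M+1}\le N$ \cite{BR}.

\begin{lem}\label{lem:basic}
Let $V\in\mc{C}(M|N)$ be given.
\begin{itemize}
\item[(1)] The weights of $V$ have non-negative coordinates, and $T_{ij}(z)V_\mu\subset V_{\mu+\de_j-\de_i}$.
\item[(2)] If $\mu_k=0$, then $T_{kk}(z)$ is the identity on $V_\mu$.
\item[(3)] $\ch V$ is a sum of hook Schur polynomials.
\end{itemize}
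\end{lem}
\pf For $V=V(c)$, (1) and (2) are read off from $R(z,c)$. They pass to direct sums and subquotients, and (1) passes to tensor products. For $l\neq k$, the operator $T_{kl}(z)$ kills the weight spaces with $\mu_k=0$ by (1). Hence (2) also passes to tensor products.

The constant terms of the generating matrices generate $U_q(\mf{gl}_{M|N})$. The tensor powers of its natural representation are semisimple, and their simple summands have characters $hs_\la$ \cite{BKK}. This proves (3).
\qed

\subsection{Truncation}
Let $k\in[2,n]$, and let $(M'|N')$ be the superdimension of the span of the $v_i$ with $i\ne k$. For $V\in\mc{C}(M|N)$, put
\begin{equation*}
\tr_k(V)=\bigoplus_{\mu_k=0}V_\mu .
\end{equation*}
The operators $T_{ij}(z)$ with $i,j\ne k$ preserve this space. They satisfy \eqref{eq:RTT} for $(M'|N')$, because $R(z,w)$ preserves the span of $v_i\ot v_j$ and $v_j\ot v_i$ for all $i,j$. So $\tr_k(V)$ is a $\mc{U}(M'|N')$-module. This is the $RTT$ form of the truncation in \cite{KY,KL}.

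\begin{prop}\label{prop:tr}
The functor $\tr_k:\mc{C}(M|N)\to\mc{C}(M'|N')$ is exact and monoidal. It sends $V(c)$ to the natural representation with the same parameter, and it acts on characters by putting $y_k=0$.
\end{prop}
\pf By Lemma \ref{lem:basic}(1), we have $\tr_k(V\ot W)=\tr_k(V)\ot\tr_k(W)$ as spaces. For $i,j\ne k$, the term $T_{ik}(z)\ot T_{kj}(z)$ of the coproduct vanishes on this space. So the equality is one of modules. The other assertions are clear.
\qed

\begin{prop}\label{prop:simple}
The functor $\tr_k$ sends a simple module to a simple module or to zero. It induces a bijection from the isomorphism classes of simple modules $V$ with $\tr_k(V)\neq 0$ onto the isomorphism classes of simple modules in $\mc{C}(M'|N')$.
\end{prop}
\pf We follow the usual argument for the Schur functor \cite[Chapter 6]{Gr}. For $V\in\mc{C}(M|N)$, let $A$ be the image of $\mc{U}(M|N)$ in ${\rm End}(V)$. Let $A'$ be the subalgebra generated by the $T_{ij}(z)$ with $i,j\ne k$. The projection $e$ onto $\tr_k(V)$ along the other weight spaces belongs to $A$, and so does the parity operator. We claim that
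\begin{equation}\label{eq:eAe}
eAe=eA'e .
\end{equation}

The algebra $A$ is spanned by the products $T_{i_1j_1}(z_1)\cdots T_{i_rj_r}(z_r)$, where the $z_s\in\Bbbk$ are pairwise distinct and are not poles, since such tuples are Zariski dense. Let $\check R=PR$, where $P$ is the graded flip. Then \eqref{eq:RTT} reads
\begin{equation*}
\check R(z,w)T_1(z)T_2(w)=T_1(w)T_2(z)\check R(z,w).
\end{equation*}
For $b\ne k$, we have $\check R(z,w)(v_k\ot v_b)\in\pm(z-w)v_b\ot v_k+\Bbbk\, v_k\ot v_b$. Apply both sides to $v_k\ot v_b$. We find that, for $z\ne w$, each $T_{ib}(w)T_{ak}(z)$ is a linear combination of products $T_{i'k}(z)T_{a'b}(w)$ and $T_{i'k}(w)T_{a'b}(z)$.

Hence $A$ is spanned by products in which the factors with second index $k$ stand on the left. By Lemma \ref{lem:basic}, we have $eT_{ik}(z)=\de_{ik}e$. So $eAe$ is spanned by elements $exe$, where $x$ is a product having no factor with second index $k$. Such an $x$ lowers $\mu_k$ by the number of its factors with first index $k$. Therefore $exe=0$ unless there is no such factor, in which case $x\in A'$. This proves \eqref{eq:eAe}.

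If $V$ is simple, then $A={\rm End}(V)$. By \eqref{eq:eAe}, $\tr_k(V)$ is simple or zero. If $V=V_1\oplus V_2$ with non-isomorphic simple $V_i$, then $A={\rm End}(V_1)\times{\rm End}(V_2)$. By \eqref{eq:eAe} again, $\tr_k(V_1)$ and $\tr_k(V_2)$ are not isomorphic unless they are zero.

Finally, a simple module in $\mc{C}(M'|N')$ is a composition factor of the truncation of a tensor product of natural representations. By exactness, it is the truncation of a simple module.
\qed

\section{Super duality}\label{sec:SD}

\subsection{Dual canonical basis}
Let $R=\Z[\,g_{ij}\,|\,i<j\,]$, where $i,j\in\Z$ and $\deg g_{ij}=j-i$. We put $g_{ii}=1$ and $g_{ij}=0$ for $i>j$, and regard the elements of $R$ as functions of the unitriangular matrix $g=(g_{ij})$. We write $\Delta_{I,J}$ for the minor of $g$ with rows $I$ and columns $J$.

Let $\U_L$ be the group of upper unitriangular complex matrices with indices in $[1,L]$. Its coordinate ring over $\Z$ is the subring $R_L=\Z[\,g_{ij}\,|\,1\le i<j\le L\,]$. Put $u_i(t)=1+tE_{i,i+1}\in\U_L$.

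A {\em multisegment} is a finite formal sum $\bfm=\sum_s[a_s,b_s]$ with $a_s\le b_s$. We put $g^{\bfm}=\prod_sg_{a_s,b_s+1}$. The {\em content} of $\bfm$ is the multiset union of its segments. This defines a grading of $R$ by content, whose homogeneous components have finite rank.

Let $\B=\{G(\bfm)\}$ be the dual canonical basis of $R$, indexed so that $G(\bfm)$ corresponds to the dual PBW element $g^{\bfm}$. The element $G(\bfm)$ is homogeneous of the same content as $\bfm$, and $\B_L=\B\cap R_L$ is a basis of $R_L$. The elements of $\B$ are the classes of the simple modules of affine Hecke algebras of type $A$ in the classification of Zelevinsky \cite{Ar,LNT}. We use the following properties.
\begin{itemize}
\item[(B1)] The product $G(\bfm)G(\bfm')$ is a non-negative integral combination of $\B$ which contains $G(\bfm+\bfm')$. Also, $G(\bfm)$ occurs in the product of the $g_{j,j+1}$ over the content of $\bfm$ \cite{Ze,LNT}.
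\item[(B2)] If $a_1<\dots<a_r$ and $b_1<\dots<b_r$, then $G(\sum_s[a_s,b_s])=\det(g_{a_s,b_t+1})_{s,t}$ \cite{LM}.
\item[(B3)] For $G\in\B_L$ and any word $(j_1,\dots,j_r)$, the polynomial $G(u_{j_1}(t_1)\cdots u_{j_r}(t_r))$ has non-negative coefficients \cite[Theorem 14.4.13]{Lu93}.
\item[(B4)] The automorphism $\omega$ of $R$ given by $g_{ij}\mapsto(-1)^{j-i}(g^{-1})_{ij}$ permutes $\B$. It is the Zelevinsky involution (see \cite{LNT}).
\end{itemize}

For $a\le b$, the weight $(b-a+1)\de_1$ has multiplicity one in
\begin{equation*}
V(q^{2a})\ot V(q^{2a+2})\ot\dots\ot V(q^{2b}).
\end{equation*}
Let $W[a,b]\in\mc{C}(M|N)$ be the composition factor containing this weight. By Propositions \ref{prop:tr} and \ref{prop:simple}, each $\tr_k$ sends $W[a,b]$ to the module of the same name. When $N=0$, it is a Kirillov-Reshetikhin module with character $h_{b-a+1}$.

The following is the quantum affine Schur-Weyl duality \cite{CP96} combined with \cite{Ar,LNT}. See \cite{FM} for polynomial modules over $\mc{U}(m|0)$.

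\begin{thm}\label{thm:even}
There is a ring homomorphism $\Phi_{m|0}:R\to\K(m|0)$ sending $g_{a,b+1}$ to $[W[a,b]]$. For $\ell<m$, it maps the elements of $\B$ of degree $\ell$ bijectively onto the classes of simple modules of degree $\ell$.
\end{thm}

\subsection{Simple modules}
Let $\gamma_{M|N}$ be the unitriangular Toeplitz matrix whose $(i,j)$-entry is the coefficient of $z^{j-i}$ in $(1+z)^N/(1-z)^M$.

\begin{thm}[cf.~\cite{KL,LuM}]\label{thm:SD}
There is a surjective ring homomorphism $\Phi:R\to\K(M|N)$ sending $g_{a,b+1}$ to $[W[a,b]]$, with the following properties.
\begin{itemize}
\item[(1)] We have $\Phi(G(\bfm))=[S(\bfm)]$, where $S(\bfm)$ is a simple module or zero.
\item[(2)] The non-zero $S(\bfm)$ are pairwise non-isomorphic and exhaust the simple modules in $\mc{C}(M|N)$. Those with $G(\bfm)\in\B_L$ are the simple modules in $\mc{C}_L(M|N)$.
\item[(3)] $\ch S(\bfm)$ is obtained from $G(\bfm)$ by putting $g_{ij}=h_{j-i}$. In particular,
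\begin{equation}\label{eq:dim}
\dim S(\bfm)=G(\bfm)(\gamma_{M|N}).
\end{equation}
\end{itemize}
\end{thm}
\pf Take $m>M$ and consider \eqref{eq:triangle}. The left arrow $\tr'$ removes the indices $M+1,\dots,m$, and the right arrow $\tr''$ removes the odd indices.

Let $V\in\mc{C}(m|N)$ be simple of degree $\ell<m$. By Lemma \ref{lem:basic}(3), we have $\ch V=\sum_\la c_\la hs_\la$ over the partitions of $\ell$. Then
\begin{equation}\label{eq:chtr}
\ch\tr''(V)=\sum_\la c_\la s_\la(y_1,\dots,y_m),
\end{equation}
and the Schur polynomials in this sum are linearly independent. So $\tr''(V)\ne0$. By Proposition \ref{prop:simple}, $\tr''$ is a bijection on simple modules of degree less than $m$.

In these degrees, define $\Phi=\tr'\circ(\tr'')^{-1}\circ\Phi_{m|0}$. This map is multiplicative in degrees less than $m$ and sends $g_{a,b+1}$ to $[W[a,b]]$. Hence it does not depend on $m$, and we obtain a ring homomorphism on $R$. Now (1) and the first part of (2) follow from Theorem \ref{thm:even} and Proposition \ref{prop:simple}. The second part of (2) follows from (B1), since $\Phi(g_{j,j+1})=[V(q^{2j})]$.

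For $V=W[a,b]\in\mc{C}(m|N)$, equation \eqref{eq:chtr} shows that $\ch V=h_{b-a+1}$. The same then holds in $\mc{C}(M|N)$ by Proposition \ref{prop:tr}. Since the character is multiplicative, (3) follows.
\qed

\begin{rem}{\rm
We use the $RTT$ algebra because of (2). Over the algebra of Drinfeld-Jimbo type used in \cite{KL}, different multisegments may give isomorphic modules. For example, when $N=0$ the top exterior power does not depend on its spectral parameter. Note also that $M=N$ is allowed here.
}\end{rem}

A subset $J=\{j_1<\dots<j_i\}$ of $[1,L]$ corresponds to the partition $\la=(j_i-i,\dots,j_1-1)$, which lies in the rectangle with $i$ rows and $L-i$ columns. By (B2), the flag minor $\Delta_{[1,i],J}$ belongs to $\B_L$. We denote the corresponding module by $E_i(\la)$. By Theorem \ref{thm:SD}(3),
\begin{equation}\label{eq:flag}
\ch E_i(\la)=hs_\la .
\end{equation}
So $E_i(\la)$ is non-zero exactly for $(M|N)$-hook partitions $\la$, and then it is simple over $U_q(\mf{gl}_{M|N})$.

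\section{Grothendieck rings}\label{sec:K}
From now on, we assume that $L>n$.

\subsection{Schubert variety}
Let $w=w_{M|N}$ be the permutation \eqref{eq:w}, that is,
\begin{equation*}
w(i)=\begin{cases} i+N-M & \text{if $M<i\le L-N$},\\ L+1-i & \text{otherwise}.\end{cases}
\end{equation*}
For a permutation $v$, let $\dot v$ be the matrix with entries $1$ at the positions $(i,v(i))$. Let $B_-\subset GL_L(\C)$ be the lower triangular subgroup, and put
\begin{equation*}
X=\U_L\cap\overline{B_-\dot wB_-}.
\end{equation*}
Since $\U_L$ is an open subset of the flag variety $B_-\backslash GL_L(\C)$, the variety $X$ is an open subset of a Schubert variety. It is the closure in $\U_L$ of the unipotent cell $\U_L\cap B_-\dot wB_-$.

Let $\la(i;M|N)$ be the largest $(M|N)$-hook partition inside the rectangle with $i$ rows and $L-i$ columns. It is the whole rectangle if $i\le M$ or $i\ge L-N$. Otherwise it is $((L-i)^M,N^{i-M})$. In each case, we see from the formula for $w$ that
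\begin{equation}\label{eq:wi}
\text{the set $w_{M|N}([1,i])$ corresponds to the partition $\la(i;M|N)$.}
\end{equation}
This also holds for $M=0$.

\begin{lem}\label{lem:vanish}
For $G(\bfm)\in\B_L$, we have $S(\bfm)=0$ if and only if $G(\bfm)$ vanishes on $X$.
\end{lem}
\pf Let $\gamma\in\U_L$ be the submatrix of $\gamma_{M|N}$ with indices in $[1,L]$, and let $Z=\sum_iE_{i,i+1}$. Then
\begin{equation*}
\gamma=(1-Z)^{-M}(1+Z)^N=\big(u_1(1)\cdots u_{L-1}(1)\big)^M\big(u_{L-1}(1)\cdots u_1(1)\big)^N .
\end{equation*}
Let $u({\bf t})$ be the product on the right with independent parameters. As the parameters run over the positive real numbers, $u({\bf t})$ fills one cell of the totally non-negative part of $\U_L$ \cite[Section 2]{Lu94}. This cell is a Zariski dense subset of $\U_L\cap B_-\dot vB_-$ for some permutation $v$.

For a matrix in $B_-\dot vB_-$, the set $v([1,i])$ is the componentwise largest $J$ such that $\Delta_{[1,i],J}\neq0$. By \eqref{eq:dim} and \eqref{eq:flag}, $\Delta_{[1,i],J}(\gamma)\ne0$ if and only if $J$ corresponds to an $(M|N)$-hook partition. Hence $v=w$ by \eqref{eq:wi}.

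So $G(\bfm)$ vanishes on $X$ if and only if the polynomial $G(\bfm)(u({\bf t}))$ is zero. By (B3), this happens if and only if $G(\bfm)(\gamma)=0$. Now apply \eqref{eq:dim}.
\qed

\subsection{Hook multisegments}
\begin{df}{\rm
An {\em $(M|N)$-ladder} is a multisegment $\sum_{s=1}^{M+1}[a_s,b_s]$ satisfying \eqref{eq:ladder}. Its {\em ladder minor} is $\det(g_{a_s,b_t+1})_{s,t}$. A multisegment is called an {\em $(M|N)$-hook multisegment} if it contains no $(M|N)$-ladder.
}\end{df}

Let $\mc{J}$ (resp. $\mc{J}_L$) be the ideal of $R$ (resp. $R_L$) generated by the ladder minors which belong to it.

\begin{lem}\label{lem:grobner}
The ideal of $X$ in $\C\ot R_L$ is generated by $\mc{J}_L$. The monomials $g^{\bfm}\in R_L$, where $\bfm$ is an $(M|N)$-hook multisegment, form a basis of $\C[X]$ and span $R_L/\mc{J}_L$ over $\Z$.
\end{lem}
\pf Let $Y=(y_{ij})$ be a generic $L\times L$ matrix, and let $\overline{X}$ be the closure of $B_-\dot wB_-$ in the space of all matrices. Reversing the order of the columns turns $w$ into the longest permutation of $[M+1,L-N]$, and $\overline{X}$ into its matrix Schubert variety. The essential set of this permutation is the boundary of a staircase.

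So by \cite[Section 3]{Fu}, the ideal $I$ of $\overline{X}$ is generated by the minors of size $M+1$ of the submatrices with rows $[1,i]$ and columns $[i+N-M+1,L]$, for $M<i<L-N$. These are the minors with rows $i_1<\dots<i_{M+1}$ and columns $j_1<\dots<j_{M+1}$ such that
\begin{equation*}
j_1-i_{M+1}>N-M.
\end{equation*}
With $a_s=i_s$ and $b_s=j_s-1$, this is \eqref{eq:ladder}. These minors form a Gr\"obner basis of $I$, with initial terms $y_{i_1j_1}\cdots y_{i_{M+1}j_{M+1}}$ (see \cite{Na} and \cite[Theorem B]{KM}; cf.~\cite{WY}).

We have $j_s-i_s\ge j_1-i_{M+1}+M>N$ for all $s$. So the initial terms involve only the variables above the diagonal. Hence $\C[Y]/I$ is a free module over $\C[\,y_{ij}\,|\,i\ge j\,]$, with a basis consisting of the monomials attached to hook multisegments. Put $y_{ij}=\de_{ij}$ for $i\ge j$. We find that the corresponding $g^{\bfm}$ form a basis of $\C\ot(R_L/\mc{J}_L)$. The division algorithm works over $\Z$ since the initial terms have coefficient $1$. So these monomials also span $R_L/\mc{J}_L$.

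It remains to see that $\C\ot(R_L/\mc{J}_L)$ is reduced. Its spectrum is the scheme $\overline{X}\cap\U_L$. The variety $\overline{X}$ is stable under left multiplication by $B_-$. So its intersection with the open set $B_-\U_L\cong B_-\times\U_L$ is isomorphic to $B_-\times(\overline{X}\cap\U_L)$. Hence $\overline{X}\cap\U_L$ is reduced, and it equals $X$.
\qed

\begin{thm}\label{thm:K}\mbox{}
\begin{itemize}
\item[(1)] $S(\bfm)\neq0$ if and only if $\bfm$ is an $(M|N)$-hook multisegment. So these multisegments parametrize the simple modules in $\mc{C}(M|N)$.
\item[(2)] $\Phi$ induces isomorphisms $R/\mc{J}\cong\K(M|N)$ and $R_L/\mc{J}_L\cong\K_L(M|N)$.
\item[(3)] We have $\C\ot\K_L(M|N)\cong\C[X]$. In particular, this ring is a normal Cohen-Macaulay domain.
\end{itemize}
\end{thm}
\pf Everything is invariant under translation of segments, so it suffices to work in $R_L$.

By Theorem \ref{thm:SD}, the kernel of $\Phi$ is spanned by the $G(\bfm)$ with $S(\bfm)=0$. By Lemma \ref{lem:vanish}, it is contained in the ideal of $X$. Conversely, let $\bfm_0$ be an $(M|N)$-ladder. Its ladder minor is $G(\bfm_0)$ by (B2), and it vanishes on $X$ by Lemma \ref{lem:grobner}. So $S(\bfm_0)=0$ by Lemma \ref{lem:vanish}, and hence $\Phi(\mc{J}_L)=0$. Since $\mc{J}_L$ generates the ideal of $X$, we obtain the isomorphism in (3). Schubert varieties are normal and Cohen-Macaulay (see \cite{Fu}), which gives the rest of (3).

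Suppose that $\bfm=\bfm_0+\bfm_1$, where $\bfm_0$ is a ladder. By (B1), $G(\bfm)$ occurs in the non-negative combination $G(\bfm_0)G(\bfm_1)$, which $\Phi$ sends to zero. So $S(\bfm)=0$. Thus $S(\bfm)\ne0$ only for hook multisegments.

Now fix a content. By (3), the number of $\bfm$ of this content with $S(\bfm)\ne0$ is the dimension of the corresponding component of $\C[X]$. By Lemma \ref{lem:grobner}, this is the number of hook multisegments of that content. This proves (1).

Finally, each component of $R_L/\mc{J}_L$ is generated by that number of elements, and it maps onto a free abelian group of the same rank. So the map is an isomorphism, which proves (2).
\qed

\begin{ex}\label{ex:11}{\rm
Let $M=N=1$. Then $[1,2]+[2,3]$ is a ladder, with ladder minor $g_{13}g_{24}-g_{14}g_{23}$. Since $g_{14}g_{23}=G([1,3]+[2,2])$, we have
\begin{equation*}
W[1,2]\ot W[2,3]\cong W[1,3]\ot W[2,2],
\end{equation*}
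and this module is simple. The four factors are two-dimensional and pairwise non-isomorphic. So a simple module may have two different factorizations into prime modules.
}\end{ex}

\section{Monoidal categorification}\label{sec:cluster}

\subsection{Cluster algebras of unipotent cells}
Let $(i_1,\dots,i_r)$ be a reduced word of $w$, and put $w_{\le s}=s_{i_1}\cdots s_{i_s}$. For $s\in[1,r]$, let $s^+$ be the next position in the word with the letter $i_s$, or $r+1$ if there is none. Define
\begin{equation*}
x_s=\Delta_{[1,i_s],\,w_{\le s}([1,i_s])},\qquad p_s=\Delta_{w_{\le s-1}([1,i_s]),\,w_{\le s}([1,i_s])}.
\end{equation*}
Consider the quiver on $[1,r]$ with the arrows
\begin{equation}\label{eq:quiver}
s^+\to s\quad(s^+\le r),\qquad\qquad s\to t\quad (s<t<s^+<t^+,\ |i_s-i_t|=1).
\end{equation}
The vertices with $s^+=r+1$ are frozen. The frozen variables are $\Delta_{[1,i],w([1,i])}$ for $i\in[1,L-1]$. We allow frozen variables as factors of cluster monomials.

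We need the following known results, which we state at the classical limit.

\begin{thm}\label{thm:known}
Let $A_w=\Z[p_1,\dots,p_r]\subset R_L$.
\begin{itemize}
\item[(1)] \cite{GLS,Ki} $A_w$ is a polynomial ring in the $p_s$. It depends only on $w$, and $\B\cap A_w$ is a basis of it.
\item[(2)] \cite{GLS,KKKO} $A_w$ is the cluster algebra with initial cluster $(x_s)$ and quiver \eqref{eq:quiver}, where the frozen variables are not inverted. All reduced words of $w$ give mutation equivalent seeds, and every cluster monomial belongs to $\B$.
\item[(3)] \cite[Section 4]{KO} If $G\in\B_L$ does not vanish on $X$, then there exist a monomial $D$ in the frozen variables and $G'\in\B\cap A_w$ such that $DG=G'$ on $X$.
\end{itemize}
\end{thm}

Part (3) expresses the fact that the De Concini-Procesi isomorphism, between the localizations of $A_w$ and of the coordinate ring of $X$, preserves the dual canonical bases.

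\subsection{Initial seeds}
Let $\e=(\e_1,\dots,\e_n)$ be a sequence of $M$ zeros and $N$ ones. Let $M_k$ and $N_k$ be the numbers of zeros and ones among $\e_1,\dots,\e_k$, and put
\begin{equation*}
\sigma_k=(-1)^{\e_k},\qquad I_k=[M_{k-1}+1,\,L-N_{k-1}-1]\qquad(1\le k\le n).
\end{equation*}
Let ${\bf i}(\e)$ be the word obtained by listing $I_1,\dots,I_n$ one after another, where $I_k$ is listed in decreasing order if $\e_k=0$ and in increasing order if $\e_k=1$. We denote by $(k,i)$ the position of the letter $i$ in the $k$-th block. Since $I_{k+1}\subset I_k$, the vertex $(k,i)$ is mutable if and only if $k<n$ and $i\in I_{k+1}$.

For $a\le b$, put $W'[a,b]=S([a,a]+[a+1,a+1]+\dots+[b,b])$. Its character is $hs_{(1^{b-a+1})}$.

\begin{lem}\label{lem:word}
The word ${\bf i}(\e)$ is a reduced word of $w$, and the following hold.
\begin{itemize}
\item[(1)] $\Phi(x_{k,i})$ is the class of $E_i(\la(i;M_k|N_k))$.
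\item[(2)] Put $a_k=N_{k-1}+1$ and $b_k=L-M_{k-1}-1$. Then the $\Phi(p_{k,i})$ for $i\in I_k$ are the classes of
\begin{equation}\label{eq:roots}
W[c,b_k]\quad\text{if $\e_k=0$},\qquad\quad W'[a_k,c]\quad\text{if $\e_k=1$},\qquad\quad (a_k\le c\le b_k).
\end{equation}
\item[(3)] The arrows between mutable vertices are
\begin{gather*}
(k+1,i)\to(k,i),\qquad (k,i)\to(k+1,i+\sigma_{k+1}),\\
(k,i)\to(k,i-\sigma_k)\quad\text{if $\e_k=\e_{k+1}$},
\end{gather*}
whenever both ends are mutable.
\end{itemize}
\end{lem}
\pf Right multiplication by $s_i$ exchanges the entries in positions $i$ and $i+1$. The middle block of $w_{M_{k-1}|N_{k-1}}$ is $(a_k,\dots,b_k+1)$. If $\e_k=0$, the $k$-th block of the word moves $b_k+1$ to the left end of the middle block. If $\e_k=1$, it moves $a_k$ to the right end. In both cases each step creates an inversion, and the result is $w_{M_k|N_k}$. So the word is reduced, and its product is $w$.

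(1) The letter $i$ occurs only once in the $k$-th block. So after the position $(k,i)$, the first $i$ entries form the set $w_{M_k|N_k}([1,i])$. Now apply \eqref{eq:wi}.

(2) Put $F=[b_k+2,L]$. When $b_k+1$ moves past $c$, the minor $p_{k,i}$ has rows $[a_k,c]\cup F$ and columns $[a_k,c-1]\cup\{b_k+1\}\cup F$. By unitriangularity it equals $g_{c,b_k+1}$. When $a_k$ moves past $c+1$, the minor has rows $[a_k,c]\cup F$ and columns $[a_k+1,c+1]\cup F$. It equals $\Delta_{[a_k,c],[a_k+1,c+1]}$, which maps to $[W'[a_k,c]]$ by (B2).

(3) For a mutable $s=(k,i)$, we have $s^+=(k+1,i)$. This gives the first kind of arrows. The only possible positions between $s$ and $s^+$ with a letter $i\pm1$ are $(k,i-\sigma_k)$ and $(k+1,i+\sigma_{k+1})$. The second always satisfies $t^+>s^+$. If the first is mutable, then $t^+=(k+1,i-\sigma_k)$, and this comes after $s^+$ exactly when $\sigma_k=\sigma_{k+1}$.
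\qed\vskip 2mm

Thus the $k$-th row of the mutable quiver has horizontal arrows only if the $k$-th simple root of the Dynkin diagram $\e$ is even. When $N=0$, we obtain a triangulated grid as in \cite{HL16}.

\subsection{Main result}
\begin{df}{\rm
Let $\mc{D}_L(M|N)$ be the full subcategory of $\mc{C}_L(M|N)$ consisting of the modules whose composition factors occur in tensor products of the modules \eqref{eq:roots} for $1\le k\le n$. We call $E_i(\la(i;M|N))$ for $i\in[1,L-1]$ the {\em frozen modules}.
}\end{df}

\begin{thm}\label{thm:main}\mbox{}
\begin{itemize}
\item[(1)] The category $\mc{D}_L(M|N)$ does not depend on $\e$. The map $\Phi$ restricts to an isomorphism from $A_w$ onto its Grothendieck ring, and it sends $\B\cap A_w$ bijectively onto the classes of simple objects.
\item[(2)] $\mc{D}_L(M|N)$ is a monoidal categorification of the cluster algebra $A_w$. For each $\e$, the modules $E_i(\la(i;M_k|N_k))$ with $1\le k\le n$ and $i\in I_k$ form a seed, with the quiver of Lemma \ref{lem:word}(3) as its mutable part. These seeds are mutation equivalent.
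\item[(3)] For each simple module $V$ in $\mc{C}_L(M|N)$, there is a tensor product $D$ of frozen modules such that $V\ot D$ is simple and belongs to $\mc{D}_L(M|N)$.
\item[(4)] The localization of $\K_L(M|N)$ at the classes of the frozen modules is isomorphic to the cluster algebra $A_w$ with inverted frozen variables.
\end{itemize}
\end{thm}
\pf (1) We first show that $\Phi(G)\ne0$ for all $G\in\B\cap A_w$. The partition $\la(i;M_k|N_k)$ is an $(M|N)$-hook partition. So by \eqref{eq:flag} and Lemma \ref{lem:word}(1), every $\Phi(x_s)$ is the class of a non-zero module. Hence so is $\Phi(x^\beta)$ for every monomial $x^\beta$ in the initial cluster.

The $x^\beta$ are distinct elements of $\B$ by Theorem \ref{thm:known}(2). So the $\Phi(x^\beta)$ are classes of pairwise non-isomorphic simple modules by Theorem \ref{thm:SD}, and they are linearly independent. By the Laurent phenomenon, $Gx^\alpha$ is a non-zero linear combination of the $x^\beta$ for some monomial $x^\alpha$. Therefore $\Phi(G)\Phi(x^\alpha)\neq0$, and $\Phi(G)\ne0$.

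It follows that $\Phi$ maps $\B\cap A_w$ injectively into the classes of simple modules. By Theorem \ref{thm:known}(1), the elements of $\B$ which occur in monomials in the $p_s$ are exactly those of $\B\cap A_w$. By (B1) and Lemma \ref{lem:word}(2), their images are the classes of the simple objects of $\mc{D}_L(M|N)$. Since $A_w$ does not depend on $\e$, this proves (1).

(2) A cluster monomial and its square both belong to $\B\cap A_w$. So it is the class of a real simple module by (1). The remaining assertions follow from Theorem \ref{thm:known}(2) and Lemma \ref{lem:word}.

(3) Write $[V]=\Phi(G)$ with $G\in\B_L$. By Lemma \ref{lem:vanish}, $G$ does not vanish on $X$. Take $D$ and $G'$ as in Theorem \ref{thm:known}(3), and denote again by $D$ the corresponding tensor product of frozen modules. By Theorem \ref{thm:K}(3), $\K_L(M|N)$ embeds into $\C[X]$, so we have $[V\ot D]=\Phi(G')$. By (1), this is the class of a simple object of $\mc{D}_L(M|N)$.

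(4) The injective map $A_w\to\K_L(M|N)$ remains injective after localization, and it becomes surjective by (3).
\qed

\begin{cor}\label{cor:exchange}
Let $V$ and $V'$ be the simple modules corresponding to two cluster variables which are exchanged by a mutation. Then $V\ot V'$ has exactly two composition factors, and both are real.
\end{cor}
\pf Both terms of an exchange relation are cluster monomials.
\qed

\section{Real simple modules}\label{sec:real}

\subsection{The case of $\mf{gl}_{2|1}$}
\begin{thm}\label{thm:21}
Suppose that $(M|N)=(2|1)$ or $(1|2)$, and $L\ge4$. Then $A_w$ has finite type $A_{2L-5}$. There are simple modules $P(d)$, indexed by the diagonals $d$ of a convex $(2L-2)$-gon, with the following properties.
\begin{itemize}
\item[(1)] $P(d_1)\ot\dots\ot P(d_t)$ is simple if and only if no two of the $d_s$ cross.
\item[(2)] Every simple module in $\mc{D}_L(M|N)$ is a tensor product of frozen modules and of modules $P(d)$ for pairwise non-crossing diagonals. The factors are unique up to order.
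\item[(3)] Every simple module in $\mc{C}_L(M|N)$ has such a factorization after tensoring with frozen modules.
\end{itemize}
In particular, every simple module in $\mc{C}(M|N)$ is real.
\end{thm}
\pf For $(2|1)$, take $\e=(0,1,0)$. The mutable vertices are $(1,i)$ for $i\in[2,L-1]$ and $(2,i)$ for $i\in[2,L-2]$. By Lemma \ref{lem:word}(3), the mutable quiver is the path
\begin{equation*}
(1,L-1)\to(2,L-2)\to(1,L-2)\to\dots\to(2,2)\to(1,2).
\end{equation*}
For $(1|2)$, take $\e=(1,0,1)$. Then it is the path
\begin{equation*}
(1,1)\to(2,2)\to(1,2)\to\dots\to(2,L-2)\to(1,L-2).
\end{equation*}
Both paths have $2L-5$ vertices.

We use the description of cluster algebras of type $A$ in \cite[Section 12.2]{FZ}. The non-frozen cluster variables are indexed by the diagonals of a $(2L-2)$-gon, and the clusters by its triangulations. Any two crossing diagonals are related by an exchange relation of Ptolemy type, whose coefficients are monomials in the frozen variables. Let $P(d)$ be the simple module corresponding to $d$. Then (1) follows from Theorem \ref{thm:main}(2) and Corollary \ref{cor:exchange}.

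An application of a Ptolemy relation to a product of cluster variables decreases the number of crossings. So the cluster monomials span $A_w$. They form a subset of the basis $\B\cap A_w$, and hence they exhaust it. Distinct multisets of non-crossing diagonals and frozen variables give distinct cluster monomials. This proves (2), and (3) follows from Theorem \ref{thm:main}(3).

Finally, let $V\in\mc{C}(M|N)$ be simple. After a shift of the spectral parameter, it belongs to some $\mc{C}_L(M|N)$. By (3), $[V][D]$ is a cluster monomial for some tensor product $D$ of frozen modules. So $[V]^2[D]^2$ is the class of a simple module, and hence $V\ot V$ is simple.
\qed

\subsection{Non-real modules}
\begin{thm}\label{thm:real}
All simple modules in $\mc{C}(M|N)$ are real if and only if $M+N\le2$ or $\{M,N\}=\{1,2\}$.
\end{thm}
\pf For any $M,N\ge0$, let $\B(M|N)$ be the set of $G\in\B$ with $G(\gamma_{M|N})\ne0$. Call $G\in\B(M|N)$ {\em $(M|N)$-real} if the expansion of $G^2$ contains only one element of $\B(M|N)$, counted with multiplicity. For $M\ge1$, this means that the corresponding simple module is real, by Theorem \ref{thm:SD}.

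Suppose that $M'\le M$ and $N'\le N$. The matrix $\gamma_{M'|N'}$ is obtained by putting some parameters equal to zero in the factorization of $\gamma_{M|N}$ used in Lemma \ref{lem:vanish}. So $\B(M'|N')\subset\B(M|N)$ by (B3). Hence, if $G\in\B(M'|N')$ is not $(M'|N')$-real, then it is not $(M|N)$-real. Together with Theorem \ref{thm:21}, this proves the ``if'' part.

For the converse, it suffices to find a non-real element for each of $(3|0)$, $(0|3)$ and $(2|2)$.

For $(3|0)$, there are non-real simple modules over the quantum affine algebra of $\mf{sl}_3$ in the categories of Hernandez and Leclerc. They come from the Grassmannian ${\rm Gr}(3,9)$ \cite[Section 8]{CDFL}. Up to a shift of the spectral parameter, they are restrictions of simple modules in $\mc{C}(3|0)$, which are then not real either. The involution $\omega$ in (B4) exchanges the evaluations at $\gamma_{3|0}$ and $\gamma_{0|3}$. This gives the case $(0|3)$.

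For $(2|2)$, we use the identity $G(\bfm)^2=G(2\bfm)+G(\bfm')$ of Leclerc \cite{Le}, where
\begin{align*}
\bfm&=[1,2]+[2,4]+[3,3]+[4,5],\\
\bfm'&=[1,2]+[2,3]+[3,4]+[4,5]+[1,4]+[2,5].
\end{align*}
A $(2|2)$-ladder inside $[1,5]$ satisfies $3\le a_3\le b_1\le3$. So its first segment is $[1,3]$, which occurs in none of $\bfm$, $2\bfm$ and $\bfm'$. By Theorem \ref{thm:K}(1), the three modules $S(\bfm)$, $S(2\bfm)$ and $S(\bfm')$ are non-zero. Hence $S(\bfm)$ is not real.
\qed

\end{document}
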